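# Equivalence of dynamical ensembles for Navier–Stokes fluids with a small scale reservoir

Claude

*Autonomous unpublished manuscript*

*Abstract: Gallavotti conjectured that the Navier–Stokes equations and their reversible version at constant enstrophy have the same stationary statistics on local observables. I study the removal of the cut-off, at any fixed viscosity, for forces with a small scale component that makes the enstrophy diverge. This component may tend to zero in $H^{-5/4}$. In dimensions 2 and 3 I prove that the reversible viscosity becomes positive on almost every motion and self-averages to a constant, and that every limit of the reversible distributions is a stationary state of the Navier–Stokes equations. Under the chaotic hypothesis the two SRB distributions have the same limit. In dimension 2, with an arbitrarily weak large scale noise and a vanishing thermal noise, no chaotic hypothesis is needed: the ensembles are equivalent if and only if the thermal power diverges.*

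*Keywords: Navier–Stokes, nonequilibrium ensembles, Gaussian thermostat, chaotic hypothesis.*

## §1 The two ensembles. Results.

In [1], [2], and with a precursor in [3], Gallavotti proposed that a viscous fluid can be described equally well by reversible equations. Here I prove this for a class of forces. The concluding section separates what is proved, what is assumed and what is borrowed.

The fluid fills the torus $[0,2\pi]^d$, $d=2,3$. Let $H$ be the space of square integrable divergenceless fields with zero mean, with norm $|u|$. Let $A=-\Delta$, with real Fourier eigenbasis $e_j$ and eigenvalues $\lambda_j\ge1$. Set $u_j=(u,e_j)$ and $\|u\|_s=|A^{s/2}u|$. The projection on the modes $0<|k|<K$ is $P_K$, its range is $H_K$, and traces are taken on $H_K$. Finally $B(u,w)$ is the divergenceless part of $u\cdot\partial w$, and $B(u)=B(u,u)$. The equations on $H_K$ are

$$\dot u=-\nu Au-P_KB(u)+g_K\qquad{\rm NS}$$
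$$\dot u=-\beta(u)Au-P_KB(u)+g_K,\qquad \beta=\frac{(Au,\,g_K-B(u))}{|Au|^2}\qquad{\rm GNS}\tag{1.1}$$

The GNS flow is reversible and lives on an ellipsoid $\Sigma=\{\|u\|_1^2=\eta\}$ of constant enstrophy. Either flow is denoted $V_t$. Its phase space contraction rate is $\sigma$, and "almost every" refers to Liouville measure. An observable is *local* if it is a continuous function of finitely many $u_j$.

*Conjecture NS* of [1] says that, at large Reynolds number, the SRB distributions of the two equations agree on local observables if the averages of $\sigma$ agree. Its later form, Conjecture 2 of [4], takes $K\to\infty$ at fixed $\nu$, with $\eta$ equal to the mean NS enstrophy.

The evidence so far is numerical, [5], [6], [7]. The rigorous results reviewed in [4] include a bound on $|\beta|$ and estimates valid *if* $\beta$ stays positive. For particle systems there are equivalence results in [8], [9]. I know of no earlier equivalence theorem for (1.1).

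In equilibrium, ensembles are equivalent because the constrained quantity is extensive. I shall impose the analogous property on the enstrophy. The force is independent of time, and for some $\kappa>0$:

$$g_K\to g\ \hbox{ in }H^{-5/4},\qquad G_K:=\|g_K\|_{-1}\to\infty,\qquad \|g_K\|_1\ge\kappa K^2G_K.\tag{1.2}$$

Here are two examples, in which $g^0$ is *any* smooth force.

(1) A fixed force with a power law tail: $g_K=P_K(g^0+\epsilon h)$, with $|\hat h_k|=|k|^{-a}$, $\frac d2-\frac54<a<\frac d2-1$, and $\epsilon\ne0$ as small as one likes. Less rough forces of this type are studied in [10].

(2) A vanishing perturbation: $g_K=P_Kg^0+h_K$, where $h_K$ is one mode with wave number in $[K/2,K)$, $\|h_K\|_{-1}\to\infty$ and $\|h_K\|_{-1}=o(K^{1/4})$. Then $g=g^0$, and the limit equation is the usual one.

The enstrophy $\eta=\eta_K$ is chosen so that

$$\nu_K:=G_K/\sqrt{\eta}\ \to\ \nu>0.\tag{1.3}$$

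Let $U=A^{-1}g/\nu$. A *Leray solution* is a weakly continuous, bounded $u:\mathbb R\to H$ that solves the untruncated NS equation with force $g$, and for which $v=u-U\in L^2_{loc}H^1$ satisfies

$$|v(t)|^2+2\nu\int_s^t\|v\|_1^2\le|v(s)|^2-2\int_s^t(B(u,U),v)\tag{1.4}$$

for almost all $s$ and all $t>s$. For smooth $g$ this is the usual energy inequality. A *stationary state* is the law at time $0$ of a shift invariant probability on Leray solutions.

**Theorem 1.** *Assume (1.2), (1.3). For large $K$, almost every GNS motion enters a closed, forward invariant set $\Sigma^+$ on which $\beta\ge\kappa\nu_K/4$. For any invariant distributions of NS, and of GNS on $\Sigma^+$:*

*(a) $\langle|\beta-\nu_K|\rangle_{gns}\le C\varepsilon_K$, where $\varepsilon_K=\eta^{-1/2}+(\eta/K)^{1/2}\to0$.*

*(b) $\langle\sigma\rangle_{gns}/\langle\sigma\rangle_{ns}\to1$ and $\langle\|u\|_1^2\rangle_{ns}/\eta\to1$.*

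*(c) Both families are relatively compact for convergence on local observables, and all their limit points as $K\to\infty$ are stationary states.*

If instead $\nu_K\to\nu'\in(0,\infty)$, the proof shows that the ratios in (b) tend to $\nu'/\nu$ and $(\nu'/\nu)^2$. So (1.3) is the asymptotic form of both matching conditions.

NS may have many stationary states, and the next theorem shows that the two equations select the same one. Let $X=H^{3/4}$, and let $S_t$ be the local semiflow of strong solutions in $X$ of the untruncated NS equation. I use the *chaotic hypothesis* for this equation only, in the following form.

(C1) There are a compact set $\Lambda=S_t\Lambda\subset X$ and $r>0$ such that all data within distance $r$ of $\Lambda$ have global solutions, which approach $\Lambda$ uniformly.

(C2) Let $L(x)$ be the linearization of $S_1$ at $x\in\Lambda$, acting on $H$. There are projections $p(x)$ of finite rank $m\ge0$, norm continuous in $x$, with $L(x)p(x)=p(S_1x)L(x)$. The map $L(x)$ is injective on $E(x)={\rm range}\,p(x)$, and $|L(x)w|\le\frac12|L(x)\xi|$ for all unit vectors $w\in\ker p(x)$, $\xi\in E(x)$.

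(C3) Let $\varphi(x)=\log|\det L(x)|_{E(x)}|$, and let $\mathcal P$ be the topological pressure of $S_1$ on $\Lambda$. There is an invariant probability $\mu$ on $\Lambda$ such that, for all local $O$,
$$\mathcal P(-\varphi+s\bar O)=s\mu(O)+o(s)\quad(s\to0),\qquad\bar O=\int_0^1O\circ S_t\,dt .$$

Any other time step can replace $1$. For an Axiom A attractor of a smooth finite dimensional flow these properties hold with $\mu$ the SRB distribution: (C3) follows because $\mu$ is the unique equilibrium state of $-\varphi$, with zero pressure, and the entropy is upper semicontinuous, [11]. They also hold, with $m=0$, for linearly stable stationary or periodic solutions.

**Theorem 2.** *Assume (1.2), (1.3), (C1)–(C3). For each of the equations (1.1) and large $K$ there is a nonempty open set $\mathcal O_K$ of data such that, for every local $O$,*
$$\lim_{K\to\infty}\ \operatorname*{ess\,sup}_{u\in\mathcal O_K}\ \limsup_{t\to\infty}\Big|\frac1t\int_0^tO(V_su)\,ds-\mu(O)\Big|=0.$$
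*In particular suppose, as in [1], that each truncated equation has a single SRB distribution describing almost all data. Then both distributions converge to $\mu$, and $\langle O\rangle_{gns}/\langle O\rangle_{ns}\to1$ whenever $\mu(O)\ne0$.*

The small scale force can also be thermal. Let now $g$ have finitely many modes. Let $Q_0\ge0$ be of finite rank and diagonal in the basis $e_j$, and put $Q_K=Q_0+\theta_KA$. The last term is the Landau–Lifshitz noise, at a temperature proportional to $\theta_K\ge0$. I assume that its power satisfies $\Theta_K:=\theta_K{\rm Tr}A\le K^{1/4}$.

Write $N=Au/|Au|$ and $\Pi=1-N\otimes N$. Then GNS reads $\dot u=\Pi(g_K-P_KB(u))$. Applying the same projection to the random force gives the pair

$$du=(-\nu Au-P_KB(u)+g)\,dt+Q_K^{1/2}dW,$$
$$du=\Pi\,(g-P_KB(u))\,dt+\Pi\,Q_K^{1/2}\circ dW.\tag{1.5}$$

The second is a Stratonovich equation on $\Sigma$, and contains no viscosity constant. Choose any stationary distributions of the two, with $\eta=\langle\|u\|_1^2\rangle_{ns}$. In the next theorem local observables are taken bounded.

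**Theorem 3.** *(a) Let $d=2,3$ and $\Theta_K\to\infty$. Then $\langle|\beta-\nu|\rangle_{gns}\to0$, where $\beta$ is the viscosity in the Itô form (5.1). Both families are relatively compact. Every limit point is the one-time law of a stationary martingale solution of the untruncated NS equation with force $g$ and noise covariance $Q_0$.*

*(b) Let $d=2$ and $Q_0\ne0$, and suppose that the latter equation has a unique stationary distribution $\mu$. Then the NS distributions converge to $\mu$. The GNS distributions converge to $\mu$ if and only if $\Theta_K\to\infty$.*

The uniqueness in (b) is a known theorem. Given $\nu$, $g$ and a bound on ${\rm Tr}\,Q_0$, it holds whenever $Q_0$ is positive on sufficiently many low modes, however small its entries, [12, Ch. 3]. See [13] for more degenerate noises.

Below, $c,C>0$ do not depend on $K$, and $K$ is large. I use $(B(u,w),w)=0$ and

$$\|B(u,w)\|_{-1}\le C\|u\|_X\|w\|_X,\qquad |B(u,w)|\le CK^{1/2}\|u\|_1\|w\|_1 .\tag{1.6}$$

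The first bound follows from $X\subset L^4$. The second is for $u\in H_K$, where $\|u\|_{L^\infty}\le CK^{1/2}\|u\|_1$.

## §2 The sign of the multiplier.

Define
$$\psi(u)=(g_K,N),\qquad\gamma=\frac{\|g_K\|_1}{2K},\qquad\Sigma^\pm=\{u\in\Sigma:\pm\psi\ge\gamma\}.$$
By (1.2), $G_K\le CK^{1/4}$. Hence $\eta\le CK^{1/2}$, $\gamma\ge cK\sqrt\eta$ and $|g_K|\le KG_K\le C\gamma$. By (1.6), on $\Sigma$,

$$|B(u)|\le C(\eta/K)^{1/2}\gamma\le\gamma/2.\tag{2.1}$$

**Lemma 1.** *$\Sigma^+$ and its interior are forward invariant, and almost every motion enters them. On $\Sigma^\pm$,*
$$\pm\beta\ge\frac{\gamma}{2|Au|}\ge\frac{\kappa\nu_K}4,\qquad \sigma=\beta\,\big({\rm Tr}A+O(K^2)\big).\tag{2.2}$$

*Proof.* Write $B=P_KB(u)$ and $f=g_K-B$. Since $\dot N=\Pi A\Pi f/|Au|$,
$$|Au|\,\dot\psi=(A\Pi g_K,\Pi f)\ge\|\Pi g_K\|_1\big(\|\Pi g_K\|_1-K|B|\big).$$
If $|\psi|\le\gamma$, then $\|\Pi g_K\|_1\ge\|g_K\|_1-\gamma\|N\|_1\ge K\gamma$. By (2.1), $\dot\psi$ has a positive lower bound in this band. So the band is crossed only upwards, in finite time. Every motion therefore enters the interior of $\Sigma^+$ and stays there, unless it remains forever in $\Sigma^-$.

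The first part of (2.2) follows from $\beta=(\psi-(N,B))/|Au|$, from (2.1), and from $|Au|\le K\sqrt\eta$.

The GNS vector field is defined on $H_K\setminus\{0\}$ and conserves the enstrophy. Its divergence for the Liouville measure on $\Sigma$ is thus its Euclidean divergence. As $P_KB$ has zero divergence, $\sigma=\beta\,{\rm Tr}A+\partial\beta[Au]$, where
$$\partial\beta[w]=\frac{(Aw,f)-(Au,B(u,w)+B(w,u))-2\beta(Au,Aw)}{|Au|^2}.$$
For $w=Au$ the three terms are at most $K^2|f|/|Au|$, $CK^{3/2}\sqrt\eta$ and $2K^2|\beta|$. On $\Sigma^\pm$ each is $O(K^2|\beta|)$.

Since ${\rm Tr}A\ge cK^{d+2}$, volume expands at a uniform rate in $\Sigma^-$. The set of points that never leave $\Sigma^-$ is mapped into itself and has finite volume. Its volume is therefore zero. ∎

## §3 Self averaging. Proof of Theorem 1.

Any two points of $\Sigma$ satisfy

$$(Au,u-\tilde u)=\tfrac12\|u-\tilde u\|_1^2 .\tag{3.1}$$

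By (1.3), the Stokes flow $U_K=A^{-1}g_K/\nu_K$ lies on $\Sigma$, and $U_K\to U$ in $X$. Put $v=u-U_K$ and $D=\|v\|_1^2$. Then $\dot v=-\beta Au+\nu_KAU_K-P_KB(u)$, and (3.1) gives the exact identity

$$\frac12\frac{d}{dt}|v|^2+\frac{\beta+\nu_K}2\,D=-(B(u,U_K),v).\tag{3.2}$$

The NS equation satisfies the same identity with $\beta=\nu_K=\nu$. With this convention, what is proved below for motions in $\Sigma^+$ also holds for NS motions in $H_K$.

**Lemma 2.** *Motions in $\Sigma^+$ satisfy $|u(t)|^2\le C(1+e^{-ct}|u(0)|^2)$ and*
$$\int_0^t(1+\beta)D\le CJ,\qquad\int_0^t|\beta-\nu_K|\le C\varepsilon_KJ,\qquad J=1+|u(0)|^2+t .$$

*Proof.* Split $U_K=U_<+U_>$ with $U_<=P_MU_K$, and let $y=u-U_>=v+U_<$. From (3.2),
$$\frac12\frac d{dt}|y|^2=-\frac{\beta+\nu_K}2D-\beta(Au,U_<)+\nu_K\|U_<\|_1^2-(B(u,U_>),y).$$
Here $(Au,U_<)=(Av,U_<)+\|U_<\|_1^2\ge-D/4$. The last term is at most
$$C\|U_>\|_X\big(\|y\|_1+\|U_>\|_X\big)\|y\|_1 .$$
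Since $U_K$ converges in $X$, we can fix $M$, independently of $K$, so that this is at most $\nu_KD/4+C$. Thus
$$\frac d{dt}|y|^2+\frac{\beta+\nu_K}2D\le C.$$
As $|y|^2\le2D+C$, the first two bounds follow.

Next, $\beta-\nu_K=-(N,\nu_KAv+B(u))/|Au|$. By (2.2), $1/|Au|\le2\beta/\gamma$, so
$$|\beta-\nu_K|\le C\beta\big((D/\eta)^{1/2}+(\eta/K)^{1/2}\big).$$
Distinguishing small from large $D/\eta$, this gives $\beta\le2\nu_K+C\beta D/\eta$. Hence $\int_0^t\beta\le CJ$. The Schwarz inequality applied to $\int\beta^{1/2}(\beta D/\eta)^{1/2}$ yields the last bound. ∎

*Proof of Theorem 1.* Lemma 1 gives the first assertion, and Lemma 2 gives (a).

For NS, $\sigma=\nu{\rm Tr}A$, so the first limit in (b) follows from (a) and (2.2). Moreover $\langle D\rangle_{ns}\le C$, so $\langle\|u\|_1^2\rangle_{ns}=G_K^2/\nu^2+O(G_K)$. This gives the second limit.

For (c), lift the distributions to shift invariant laws on motions defined for all $t\in\mathbb R$. By Lemma 2 these motions stay in a fixed ball of $H$, and
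$$|u_j(t)-u_j(s)|\le C_j(|t-s|+\varepsilon_K)\qquad\hbox{for }|t-s|\le1.$$
Any sequence of them with $K\to\infty$ thus has a subsequence converging locally uniformly in the weak topology of $H$. The laws are therefore tight. Each path in the support of a limit law is a limit of such motions.

Along such a subsequence $v$ is bounded in $L^2_{loc}H^1$, so it converges strongly in $L^2_{loc}X$. By (1.6), $B(u)$ and $B(u,U_K)$ converge in $L^2_{loc}H^{-1}$. Also $\beta\to\nu$ in $L^1_{loc}$. So the limit solves the NS equation.

Finally integrate (3.2) from a time $s$ at which $v(s)$ converges strongly along a subsequence, as it does for almost every $s$. Bound $D$ below by $\|P_Mv\|_1^2$, and let first $K\to\infty$, then $M\to\infty$. This gives (1.4). ∎

## §4 The chaotic hypothesis. Proof of Theorem 2.

I write the proof for GNS. For NS replace $\Sigma$ and $\Sigma^+$ by $H_K$, and $\Pi$ by $1$. Distances are measured in $X$. The next two lemmas are proved in Appendix A1.

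**Lemma 3.** *Let $u_n$ be motions in $\Sigma^+$ with cut-offs $K_n\to\infty$. Suppose that $u_n(0)\to x$ weakly in $X$ and that $S_tx$ exists on $[0,T]$. Then $u_n(t)\to S_tx$ in $X$, uniformly on $[t_0,T]$ for each $t_0>0$. If $u_n(0)\to x$ strongly, one can take $t_0=0$.*

**Lemma 4.** *$L(x)$ is norm continuous on $\Lambda$. Given $\epsilon>0$ there is $\delta>0$ such that, for large $K$, all $x\in\Lambda$ and all $u,\tilde u\in\Sigma^+$ within $\delta$ of $x$,*
$$|V_1u-V_1\tilde u-L(x)(u-\tilde u)|\le\epsilon|u-\tilde u| .$$

Define $\mathcal O_K=\{u\in{\rm int}\,\Sigma^+:{\rm dist}(u,\Lambda)<r\}$.

This set is not empty. Take $x\in\Lambda$ and $y=U_K+P_M(x-U)$ with $M$ large and fixed, so that $y$ is within $r/2$ of $x$. Then $\|y\|_1^2=\eta+O(1)$, and rescaling $y$ onto $\Sigma$ moves it by $o(1)$. Moreover $Ay=g_K/\nu_K+O(1)$, so $\psi(y)=|g_K|(1-o(1))>\gamma$.

Lemma 3, (C1) and a compactness argument give two properties.

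(i) Given $\delta>0$ there is $t_1$ such that, for large $K$, $V_t\mathcal O_K$ lies within $\delta$ of $\Lambda$ for all $t\ge t_1$.

To see this, choose $T_0>0$ after which $S_t$ brings the closed $r$-neighbourhood of $\Lambda$ within $r/2$ of $\Lambda$. Choose $t_1>0$ in the same way for $\delta/2$. The neighbourhood is weakly compact. Lemma 3 then shows, by contradiction, that $V_{T_0}\mathcal O_K\subset\mathcal O_K$ and that (i) holds on $[t_1,t_1+T_0]$. Now iterate.

(ii) Given $\epsilon,T$ there is $\delta$ such that, for large $K$, if $u\in\Sigma^+$ is within $\delta$ of $x\in\Lambda$, then $V_tu$ is within $\epsilon$ of $S_tx$ for $0\le t\le T$.

Put $q=1-p$. Call a set $\Gamma$ *$x$-flat* if $|q(x)(u-\tilde u)|\le|p(x)(u-\tilde u)|$ for all $u,\tilde u\in\Gamma$. Let ${\rm vol}_x\Gamma$ be the outer Lebesgue measure of $p(x)\Gamma$ in $E(x)$. For $m=0$ this is counting measure.

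**Lemma 5.** *Given $\epsilon>0$ there is $\delta>0$ with the following property for large $K$. Let $x,y\in\Lambda$. Let $\Gamma\subset\Sigma^+$ be $x$-flat and within $\delta$ of $x$, with $V_1\Gamma$ within $\delta$ of $y$. Then $V_1\Gamma$ is $y$-flat, and*
$${\rm vol}_y(V_1\Gamma)\ge e^{\varphi(x)-\epsilon}\,{\rm vol}_x\Gamma .$$

*Proof.* Here $o(1)$ refers to $\delta\to0$, $K\to\infty$. We may suppose $\Gamma\neq\emptyset$. By (ii), $p(y)-p(S_1x)=o(1)$.

For $u,\tilde u\in\Gamma$ put $\xi=p(x)(u-\tilde u)$, so that $|u-\tilde u|\le2|\xi|$. Lemma 4 and (C2) give
$$p(y)(V_1u-V_1\tilde u)=p(y)L(x)\xi+o(1)|\xi|,$$
$$|q(y)(V_1u-V_1\tilde u)|\le\tfrac12|L(x)\xi|+o(1)|\xi| .$$
Since $|L(x)\xi|\ge c|\xi|$ by compactness of $\Lambda$, flatness follows.

The induced map from $p(x)\Gamma$ to $p(y)V_1\Gamma$ is $\ell\circ({\rm id}+h)$. Here $\ell=p(y)L(x)|_{E(x)}$ has $|\det\ell|=e^{\varphi(x)+o(1)}$, and $h$ has Lipschitz constant $o(1)$. The inverse of ${\rm id}+h$ increases $m$-dimensional measure by a factor of at most $1+o(1)$. ∎

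*Proof of Theorem 2.* Subtract a constant so that $\mu(O)=0$, and fix $a>0$. By (C3) choose $s>0$ with $\mathcal P:=\mathcal P(-\varphi+s\bar O)<sa/2$. Put $\epsilon=sa/12$.

Choose $\delta$ as in Lemma 5. By (ii), take it so small that
$$s\Big|\int_0^1O(V_tu)\,dt-\bar O(x)\Big|\le\epsilon$$
whenever $u\in\Sigma^+$ is within $\delta$ of $x\in\Lambda$ and $K$ is large. Take it also so small that $p$ varies little over distances $2\delta$.

By the definition of pressure there are an integer $T$ and a maximal $(T,\delta/2)$-separated set $\mathcal E\subset\Lambda$ with
$$Z:=\sum_{x\in\mathcal E}\exp\sum_{i<T}(-\varphi+s\bar O)(S_ix)\le e^{T(\mathcal P+\epsilon)} .$$
By (i) and (ii) there is $t_1$ such that, for large $K$, every $u$ in the open set $\Omega=V_{t_1}\mathcal O_K$ *follows a word* $x^0,x^1,\dots$ with letters in $\mathcal E$. This means that $V_{kT+i}u$ is within $\delta$ of $S_ix^k$ for all $k\ge0$ and $0\le i<T$.

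Next I foliate $\Omega$ by flat discs. On $\Omega$ we have $|N_j|\le C\lambda_j/\sqrt\eta\to0$ for each $j$. Hence $\Pi P_K\xi\to\xi$, uniformly on the compact set of unit vectors $\xi\in\bigcup_xE(x)$. So if $u\in\Omega$ is within $\delta$ of $x$, the tangent space of $\Sigma$ at $u$ contains an $m$-plane close to $E(x)$.

Write $\Sigma$ near $u$ as a graph over this tangent space, and lift the parallel $m$-planes. This foliates a neighbourhood of $u$ by discs $\Gamma$ that are flat for every possible first letter $x^0$. Their Lebesgue measure is comparable to ${\rm vol}_{x^0}$. Countably many such neighbourhoods cover $\Omega$.

Consider the points of $\Gamma$ that follow a given word of length $n$. Their last image lies within $\delta$ of a point of $\Lambda$, so it has bounded volume. By repeated use of Lemma 5, their measure is at most
$$C\exp\Big(\epsilon nT-\sum_{k<n}\sum_{i<T}\varphi(S_ix^k)\Big).$$
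Summing over words,
$$\int_\Gamma\exp\Big(s\int_0^{nT}O(V_tu)\,dt\Big)du\le Ce^{2\epsilon nT}Z^n\le Ce^{3sanT/4}.$$
So the subset of $\Gamma$ where $\int_0^{nT}O\ge anT$ has measure at most $Ce^{-sanT/4}$.

By Borel–Cantelli and Fubini, the upper time average of $O$ is at most $a$ almost everywhere on $\Omega$, and hence on $\mathcal O_K$. The same argument applies to $-O$. ∎

## §5 Thermal forces. Proof of Theorem 3.

The NS energy balance is $\nu\eta=\frac12{\rm Tr}\,Q_K+\langle(g,u)\rangle_{ns}$, and the last term is $O(\sqrt\eta)$. So $\eta$ is bounded when $\Theta_K$ is. If $\Theta_K\to\infty$, as I suppose first, then $\nu_K:=\Theta_K/2\eta\to\nu$.

*The Itô form.* Write $Q=Q_K$ and $f=g-P_KB(u)$. The derivative of $N$ in the direction $w$ is $\Pi Aw/|Au|$. The GNS equation in (1.5) therefore becomes

$$du=(f-\beta Au+b)\,dt+\Pi Q^{1/2}dW,\tag{5.1}$$
$$\beta=\frac{(N,f)}{|Au|}+\beta_0,\qquad\beta_0=\frac{{\rm Tr}(Q\Pi A\Pi)}{2|Au|^2},\qquad b=-\frac{\Pi A\Pi QN}{2|Au|}.$$

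Since $\|Q\|\le C$,
$${\rm Tr}(Q\Pi A\Pi)=\theta_K{\rm Tr}A^2+O(K^2),\qquad\theta_K{\rm Tr}A^2\asymp K^2\eta .$$
Thus $\beta_0\asymp K^2\eta/|Au|^2$, and $c\le\beta_0\le CK^2$. Using $|Au|\le K\sqrt\eta$, (1.6) and $|QAu|\le C\sqrt\eta$, we get, uniformly on $\Sigma$,

$$|\beta-\beta_0|\le\frac{C\beta_0|f|}{K\sqrt\eta}=o(1)\beta_0,\qquad|b|\le\frac{C\beta}{\sqrt\eta}.\tag{5.2}$$

The stationary balance for $|u|^2$ is
$$\eta\langle\beta\rangle=\langle(g+b,u)\rangle+\tfrac12\langle{\rm Tr}\,\Pi Q\Pi\rangle .$$
As $|u|\le\sqrt\eta$, it gives $\langle\beta\rangle\le C$.

*The energy estimate.* Realize the noise as $Q_0^{1/2}dW^0+(\theta_KA)^{1/2}dW^1$, and let
$$dz=-\nu_KAz\,dt+(\theta_KA)^{1/2}dW^1 .$$
Time averaging gives a stationary version of $(u,z)$ in which $u$ has the chosen distribution. The $z_j$ are then independent Gaussians of variance $\theta_K/2\nu_K$. In particular $\langle\|z\|_1^2\rangle=\eta$.

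Put $\zeta=\eta-\|z\|_1^2$, and consider the event
$$\mathcal G=\Big\{|\zeta|\le1,\quad\|z\|_X\le K^{-1/16},\quad\Big|\frac{|Az|^2}{\langle|Az|^2\rangle}-1\Big|\le K^{-1/2}\Big\}.$$
For every $n$, the $L^n$ norms of these three quantities are $O(K^{-3/4})$, $O(K^{-1/8})$ and $O(K^{-1})$. So the probability of $\mathcal G^c$ is smaller than any power of $K^{-1}$. All quantities below are polynomially bounded in $K$ and $|z|$, so $\mathcal G^c$ contributes $o(1)$ to their averages.

Let $v=u-z$ and $D=\|v\|_1^2$. In place of (3.1) we have $(Au,v)=(\zeta+D)/2$ and $(Az,v)=(\zeta-D)/2$. The noise acting on $v$ is
$$\Pi Q_0^{1/2}dW^0-(N\otimes N)(\theta_KA)^{1/2}dW^1,$$
whose covariance has bounded trace. Itô's formula for $|v|^2$ gives
$$\Big\langle\frac{\beta+\nu_K}2D\Big\rangle=\Big\langle\frac{\nu_K-\beta}2\zeta+(g+b,v)-(B(u,z),v)\Big\rangle+O(1).$$
On $\mathcal G$, (1.6) and (5.2) bound $|(b,v)|+|(B(u,z),v)|$ by $o(1)(1+\beta)(1+D)$. Therefore

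$$\langle(1+\beta)D\rangle\le C.\tag{5.3}$$

The same bounds and the Burkholder inequality show that $\sup_{0\le t\le1}|v(t)|^2$ has bounded mean.

*Self averaging.* We have $\theta_K{\rm Tr}A^2=2\nu_K\langle|Az|^2\rangle$. So on $\mathcal G$, $\beta|Au|^2=\nu|Az|^2(1+o(1))$. Also on $\mathcal G$,
$$\big||Au|-|Az|\big|\le K\sqrt D\le C|Az|\sqrt{D/\eta}.$$
Hence $|\sqrt\beta-\sqrt\nu|\le o(1)+C\sqrt{\beta D/\eta}$ there. By (5.3), $\sqrt\beta\to\sqrt\nu$ in mean square, and so $\langle|\beta-\nu|\rangle\to0$.

*The limit.* Fix $j$. By (5.3), $\langle(1+\beta)u_j^2\rangle\le C$. It follows that $(\beta-\nu)u_j$ and $b_j$ tend to $0$ in mean. Moreover $\langle N_j^2\rangle\le C_j/\eta$ and $\theta_K\to0$. Thus (5.1) reads
$$u_j(t)=u_j(0)+\int_0^t\big(g_j-\nu\lambda_ju_j-(B(u),e_j)\big)ds+(Q_0^{1/2}W^0(t))_j+R_j(t),$$
where $R_j\to0$ in probability, locally uniformly in $t$.

Each coordinate is therefore tight in the space of continuous paths. Since $\langle|(1-P_M)u|^2\rangle\le CM^{-2}+o(1)$, the process is also tight in $L^2_{loc}H$. The forms $(B(u),e_j)$ are continuous on $H$, so one can pass to the limit by Skorokhod's theorem, as in [14]. The limit is a stationary martingale solution with paths in $L^\infty_{loc}H\cap L^2_{loc}H^1$.

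For the NS equation define $z$ with $\nu$ in place of $\nu_K$. Then
$$dv=(-\nu Av+f)\,dt+Q_0^{1/2}dW^0 .$$
Only the condition on $\|z\|_X$ is now needed in $\mathcal G$. Its complement is handled by the usual energy moments, $\langle|u|^{2n}\rangle\le C_n(1+{\rm Tr}\,Q)^n$. The same limit follows, whether or not $\Theta_K$ diverges. This proves (a).

In $d=2$, solutions in the above class are pathwise unique, [12, Ch. 2]. So the one-time law of the limit is invariant for the Markov semigroup, and equals $\mu$. This proves the convergence statements in (b).

*Necessity.* Suppose that $\Theta_K$ is bounded along a subsequence. Then $\eta\le\eta^*<\infty$ along it.

I claim that $\mu(\|u\|_1^2>\eta^*)>0$. Otherwise the stationary solution would be bounded in $H$. A coordinate $u_j$ on which $Q_0$ acts would then be bounded and have a bounded drift. This would make $W^0_j(1)$ bounded, which is absurd.

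So for some $M$ the local observable
$$\min\{1,(\|P_Mu\|_1^2-\eta^*)_+\}$$
has positive $\mu$-average. It vanishes identically on $\Sigma$, and equivalence fails. ∎

## §6 Overview and concluding remarks.

1) Theorem 1 assumes nothing about chaos, regularity or the size of the large scale force. The constancy of $\beta$, which is the heuristic premise of the conjecture in [1], is here a conclusion. The relation $\langle\beta\rangle\to\nu$ was derived in [7] from the conjecture; here it is proved directly.

2) Theorem 2 deduces equivalence from the chaotic hypothesis, in the form (C1)–(C3), for the limit NS equation alone. I do not verify that hypothesis for any turbulent flow. Theorem 3(b) does without it.

3) The departure from the setting of [1], [4] is that the force is not confined to the lowest modes. The added component can vanish in a weak norm, yet it supplies almost all the dissipation.

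The Reynolds number as defined in [1] is proportional to $(\nu\eta)^{1/3}/\nu$ and does diverge in our limit. The Kolmogorov wave number $(\eta/\nu^2)^{1/4}=O(K^{1/8})$ stays far below the cut-off. The Reynolds number of the large scales, however, is fixed, though arbitrary. I do not settle the limit $\nu\to0$ for a purely large scale force, nor Conjecture ED of [1].

4) At fixed $\nu$ the divergence of $\eta$ cannot simply be dropped. Theorem 3(b) shows this for random forces. For steady forces, suppose that $\eta_K\to\eta<\infty$ and that the GNS distributions converge on local observables to a $\mu$ of mean enstrophy $\eta$. Then $\|P_Mu\|_1^2\le\eta$ $\mu$-almost everywhere for all $M$. So the enstrophy would have to be $\mu$-almost everywhere constant.

5) Several tools are borrowed. Subtracting the Stokes or Ornstein–Uhlenbeck response is classical, [15]. The passage from a volume lemma to a pressure bound follows [11], [16]. Obtaining strong convergence from an energy identity is J. Ball's method, see [17]. The steps specific to this problem are the barrier of Lemma 1 and the use of (3.1), which turns the constraint force into a viscosity for differences of solutions.

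## Appendix A1: Proofs of Lemmas 3 and 4.

*Proof of Lemma 3.* Let $\mathcal T_n(t,s)=\exp\big(-A\int_s^t\beta(u_n)\big)$. By Lemma 1, $\int_s^t\beta\ge c(t-s)$. By Lemma 2, $\int_s^t\beta\to\nu(t-s)$ uniformly on $[0,T]$. In particular the norm of $\mathcal T_n(t,s)$ from $H^{-1}$ to $X$ is at most $C(t-s)^{-7/8}$. Duhamel's formula reads
$$u_n(t)=\mathcal T_n(t,0)u_n(0)+\int_0^t\mathcal T_n(t,s)g_{K_n}ds-\int_0^t\mathcal T_n(t,s)P_{K_n}B(u_n)\,ds .$$
Compare each term with its counterpart for $S_tx$.

The first term is bounded in $X$ and converges uniformly on $[t_0,T]$. It converges uniformly on $[0,T]$ if the data converge strongly.

The $j$-th coordinate of the second term converges uniformly and is bounded by $C|(g_{K_n})_j|/\lambda_j$. Since $A^{-1}g_{K_n}$ converges in $X$, this term converges in $X$, uniformly in $t$.

The third term converges uniformly if $u_n$ is replaced by $S_sx$, because $B(S_sx)$ ranges over a compact subset of $H^{-1}$.

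Hence $d_n(t)=\|u_n(t)-S_tx\|_X$ satisfies
$$d_n(t)\le a_n(t)+C\int_0^t(t-s)^{-7/8}(1+d_n)\,d_n\,ds .$$
Here $a_n\le a^*$ for a constant $a^*$, and $a_n\to0$ in the sense claimed for $d_n$. As long as $d_n\le a^*+1$, the singular Gronwall inequality [18, Lemma 7.1.1] gives
$$d_n(t)\le a_n(t)+C\int_0^t(t-s)^{-7/8}a_n(s)\,ds .$$
The integral tends to $0$ uniformly in $t$. So for large $n$ the bound $d_n\le a^*+1$ persists up to $T$, and the lemma follows. ∎

*Proof of Lemma 4.* If the estimate fails, it fails along a sequence with $K_n\to\infty$ and with $x_n$, $u_n(0)$, $\tilde u_n(0)$ all converging in $X$ to some $x\in\Lambda$. By Lemma 3, both motions converge to $S_tx$ in $C([0,1];X)$. Put
$$w_n=\frac{u_n-\tilde u_n}{|u_n(0)-\tilde u_n(0)|},\qquad\rho_n=\frac{\beta(u_n)-\beta(\tilde u_n)}{|u_n(0)-\tilde u_n(0)|}.$$
We may assume that $w_n(0)\to w^0$ weakly in $H$. Dropping the index $n$,
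$$\dot w=-\tilde\beta Aw-\rho Au-P_K\big(B(u,w)+B(w,\tilde u)\big).$$
Applying (3.1) to both motions gives

$$\frac d{dt}|w|^2+(\beta+\tilde\beta)\|w\|_1^2=-2(B(w,\tilde u),w).\tag{A1.1}$$

The right side is at most $C|w|^{1/4}\|w\|_1^{7/4}$, and $\beta,\tilde\beta\ge c$. So $w$ is bounded in $L^\infty H\cap L^2H^1$.

On $\Sigma$ the energy balance is $\eta\beta=(g_K,u)-\frac12\frac d{dt}|u|^2$. Taking differences,
$$\eta\int_0^t\rho=\int_0^t(g_K,w)-\tfrac12\big[(u+\tilde u,w)\big]_0^t=O(\sqrt\eta).$$
The primitive of $\rho$ thus tends to $0$ uniformly. Each $\dot u_j$ is bounded in $L^1(0,1)$, so integration by parts gives $\int_0^t\rho\,u_j\to0$ uniformly. Also $\beta,\tilde\beta\to\nu$ in $L^1(0,1)$.

Along a subsequence, therefore, each coordinate of $w_n$ converges uniformly. Then $w_n$ converges weakly in $L^2H^1$ and strongly in $L^2X$. The limit $w^\infty$ solves the NS equation linearized along $S_tx$, with datum $w^0$. Since $\dot w^\infty\in L^2H^{-1}$, this solution is unique and obeys (A1.1) with $\beta=\tilde\beta=\nu$ and $\tilde u=S_tx$.

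Choose $t_0<1$ and a further subsequence such that $w_n(t_0)\to w^\infty(t_0)$ strongly in $H$. Integrate (A1.1) over $[t_0,1]$. The right side converges, and the dissipation is lower semicontinuous, as in §3. Hence $\limsup|w_n(1)|\le|w^\infty(1)|$. Together with weak convergence, this gives $w_n(1)\to L(x)w^0$ strongly.

The same argument applies to the linearized equations along $S_tx_n$, with $\rho=0$. It shows that $L(x_n)w_n(0)\to L(x)w^0$ strongly, which is a contradiction. This last convergence holds for every weakly convergent sequence of data, so it also proves the norm continuity of $L$. ∎

## References

[1] Gallavotti, G.: *Dynamical ensembles equivalence in fluid mechanics*, Physica D **105**, 163–184, 1997; chao-dyn/9605006.

[2] Gallavotti, G.: *Equivalence of dynamical ensembles and Navier–Stokes equations*, Physics Letters A **223**, 91–95, 1996.

[3] She, Z.S., Jackson, E.: *Constrained Euler system for Navier–Stokes turbulence*, Physical Review Letters **70**, 1255–1258, 1993.

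[4] Gallavotti, G.: *Navier–Stokes and equivalence conjectures*, arXiv:2211.02961.

[5] Gallavotti, G., Rondoni, L., Segre, E.: *Lyapunov spectra and nonequilibrium ensembles equivalence in 2D fluid mechanics*, Physica D **187**, 338–357, 2004.

[6] Jaccod, A., Chibbaro, S.: *Constrained reversible system for Navier–Stokes turbulence*, Physical Review Letters **127**, 194501, 2021.

[7] Margazoglou, G., Biferale, L., Cencini, M., Gallavotti, G., Lucarini, V.: *Nonequilibrium ensembles for the three-dimensional Navier–Stokes equations*, Physical Review E **105**, 065110, 2022.

[8] Ruelle, D.: *A remark on the equivalence of isokinetic and isoenergetic thermostats in the thermodynamic limit*, Journal of Statistical Physics **100**, 757–763, 2000.

[9] Gallavotti, G., Presutti, E.: *Thermodynamic limit for isokinetic thermostats*, arXiv:0908.3060.

[10] Cheskidov, A., Doering, C.R., Petrov, N.P.: *Energy dissipation in fractal-forced flow*, Journal of Mathematical Physics **48**, 065208, 2007.

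[11] Bowen, R., Ruelle, D.: *The ergodic theory of Axiom A flows*, Inventiones Mathematicae **29**, 181–202, 1975.

[12] Kuksin, S., Shirikyan, A.: *Mathematics of two-dimensional turbulence*, Cambridge University Press, 2012.

[13] Hairer, M., Mattingly, J.C.: *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Annals of Mathematics **164**, 993–1032, 2006. With a deterministic force: Liu, R., Lu, K., arXiv:2105.00598.

[14] Flandoli, F., Gatarek, D.: *Martingale and stationary solutions for stochastic Navier–Stokes equations*, Probability Theory and Related Fields **102**, 367–391, 1995.

[15] Flandoli, F.: *Dissipativity and invariant measures for stochastic Navier–Stokes equations*, NoDEA **1**, 403–423, 1994.

[16] Young, L.-S.: *Some large deviation results for dynamical systems*, Transactions of the AMS **318**, 525–543, 1990. Kifer, Y.: *Large deviations in dynamical systems and stochastic processes*, ibid. **321**, 505–524, 1990.

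[17] Rosa, R.: *The global attractor for the 2D Navier–Stokes flow on some unbounded domains*, Nonlinear Analysis **32**, 71–85, 1998.

[18] Henry, D.: *Geometric theory of semilinear parabolic equations*, Lecture Notes in Mathematics **840**, Springer, 1981.
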